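\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\V}{{\cal V}}
\newcommand{\sref}[1]{Eq.~(\ref{#1})}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\par\medskip}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\begin{document}

\title{An Exact Criterion for the Validity of the Replica Trick in Lattice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when integer replicas fix the quenched free energy of a many-body system in the
thermodynamic limit. For finite-range Ising models with independent, identically distributed
couplings $J$ having all exponential moments, they do so if and only if the strong Stieltjes moment
problem for $e^{\beta J}$ is determinate. Otherwise every rule of continuation in the replica number
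is wrong for a dense open set of the disorder laws that share the same replica theory. Gaussian
disorder is of the second kind at every temperature. For the Gaussian Edwards--Anderson model in $d$
dimensions, the free energies compatible with the replica theory fill an interval whose length, in
units of the temperature, is of exact order $\beta e^{-3\pi^2/8\beta^2}$ for small $\beta$ and is
$d\beta^2/2-O(\log\beta)$ for large $\beta$. At low temperature and for $d\ge2$, this model has
exactly the same integer replicas as a paramagnet and as a ferromagnet.
\end{abstract}
\maketitle

\section{Introduction}
Replica analysis computes the moments $E[Z^n]$ of a random partition function for $n=1,2,\dots$ and
continues the result to $n=0$, where it yields $E[\log Z]$. Edwards and Anderson brought the method
to spin glasses \cite{EA}, and Sherrington and Kirkpatrick applied it to the fully connected model
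\cite{SK}. It has since become a standard tool for neural networks, coding and optimization
\cite{MPV,Nishimori}. Its best known prediction, the Parisi formula, was proved by Guerra and
Talagrand \cite{Guerra,Talagrand}. Their proof does not pass through integer replicas, so it does not
tell us whether the continuation itself is legitimate.

That question has a long history. Van Hemmen and Palmer examined the extension from integer $n$ in
the fully connected model \cite{vHP1}. They later showed that, in short-range models, the limit
$n\to0$ commutes with the thermodynamic limit \cite{vHP2}, which leaves the continuation as the step
to be justified. Ogure and Kabashima used Carlson's theorem to obtain uniqueness for a random energy
model with bounded energies, and noted that the argument fails for Gaussian energies
\cite{Ogure1,Ogure2}. Campellone et al.\ likewise described uniqueness for Gaussian couplings as open
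\cite{CPV}. Tanaka related the issue to the moment problem, and gave examples in which the moments of
a positive variable $Z$ do not fix $E[\log Z]$ \cite{Tanaka}. Shinzato verified the continuation in
several exactly solvable models and conjectured that it is robust \cite{Shinzato}. He left open the
general statement, the treatment of many-body systems, and the existence of a solvable
counterexample.

These works give sufficient conditions, positive examples, and warnings based on the law of $Z$. Such
a warning is not decisive for a many-body system. A second law with the moments of $Z$ need not come
from a partition function of the same model. Even if it does, the change in $E[\log Z]$ may be too
small to affect the free energy per site.

In the present work we give a necessary and sufficient condition, valid in the thermodynamic limit
for all finite-range Ising models with independent, identically distributed disorder having all
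exponential moments (Theorem~\ref{thm1}). The condition involves only the law of one coupling, and not
the dimension or the rest of the Hamiltonian. The main point is necessity: whenever two disorder laws
share their integer replicas, the free energy per site is ambiguous. For the Gaussian
Edwards--Anderson model we also find the size of the ambiguity at both ends of the temperature range,
and show that it extends to the phase (Theorems~\ref{thm2} and \ref{thm3}). To our knowledge these
three theorems are new.

Several ingredients are classical. Distinct laws with equal moments go back to Stieltjes
\cite{Stieltjes}, and the discrete laws of Section~\ref{sec3} are those of Chihara and Leipnik
\cite{Chihara,Leipnik}. Carron and Neyrinck used laws of this type to build cosmological density
fields with equal correlation functions \cite{Carron}. Our Lemma~\ref{lem2} adapts M.~Riesz's method
for the indeterminate moment problem \cite{Akhiezer,Koosis}.

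Section~\ref{sec2} defines the models and states the criterion. Section~\ref{sec3} treats Gaussian
disorder by explicit calculation. Section~\ref{sec4} proves the criterion and translates it into a
condition on the tails of the disorder. Section~\ref{sec5} concludes, and the Appendix proves
Lemma~\ref{lem2}.

\section{From Integer Replicas to a Moment Problem\label{sec2}}

\subsection{Models and Free Energies}
Let $\Lambda\subset\Z^d$, $d\ge1$, be a cube of side $L$ carrying spins $S_i=\pm1$. Fix a nonempty
finite family of nonempty finite subsets of $\Z^d$, and let $B_\Lambda$ consist of their translates
inside $\Lambda$. Then $|B_\Lambda|/|\Lambda|$ has a positive limit. With $S_b=\prod_{i\in b}S_i$, the
partition function at inverse temperature $\beta>0$ is
\begin{equation}
Z=\sum_S\exp\Big(\sum_{b\in B_\Lambda}u_bS_b-\beta{\cal H}_0(S)\Big),\quad u_b=\beta J_b .
\end{equation}
Here ${\cal H}_0$ is any nonrandom, translation invariant Hamiltonian of finite range, with free
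boundary conditions. The $u_b$ are independent with a common law $\mu$. Throughout, a {\it law} is a
probability measure on $\R$ with all exponential moments finite, so that $E[Z^n]$ is finite for every
$n$.

The Edwards--Anderson (EA) model has ${\cal H}_0=0$, with $b$ running over nearest-neighbor bonds. In
the random field Ising model, $b$ runs over sites.

For real $n\ne0$ we set
\begin{equation}
\phi_{n,\Lambda}(\mu)=\frac{\log E[Z^n]}{n|\Lambda|},\qquad
\phi_{0,\Lambda}(\mu)=\frac{E[\log Z]}{|\Lambda|}.
\end{equation}
These have limits $\phi_n(\mu)$ as $L\to\infty$, by the usual argument. Tile $\Lambda$ with cubes of
side $\ell$, and delete the terms and spins not contained in a tile. There are
$O(|\Lambda|(1/\ell+\ell/L))$ of them. The change in $\log Z$ is at most a constant times this number
plus the sum of the deleted $|u_b|$, which are independent of the tiles. Hence $\phi_{n,\Lambda}$ is
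within $O(1/\ell+\ell/L)$ of its value on one tile, and it converges. The quenched free energy per site
is $-\phi_0/\beta$.

\subsection{What Do Integer Replicas Know?}
Following Ref.~\cite{Shinzato}, we write $F(n)$ for $E[Z^n]$ at complex $n$, obtained by summing over
the spins first. We write $G(n)$ for its value at a positive integer, obtained by averaging over the
disorder first. The latter is
\begin{equation}
G(n)=\sum_{S^1,\dots,S^n}e^{-\beta\sum_\alpha{\cal H}_0(S^\alpha)}\prod_b m_{k_b}(\mu),
\label{eqG}
\end{equation}
where $k_b=\sum_{\alpha=1}^nS_b^\alpha$ and
\begin{equation}
m_k(\mu)=\int e^{ku}\,d\mu(u),\qquad k\in\Z .
\end{equation}
We call the summands of \sref{eqG}, for all $n$ and $\Lambda$, the {\it replica theory} of $\mu$. It
depends on $\mu$ only through the numbers $m_k$. Conversely, it determines them. The weight of the
all-plus configuration gives $m_n$, and reversing one spin in every replica then gives $m_{-n}$.

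We call two laws {\it twins} if they have the same $m_k$ for all $k\in\Z$. Twins have the same
replicated Hamiltonians, the same $G(n)$ and the same replica correlation functions, in every volume
and with every boundary condition. For a law $\nu$, let $\V$ be the set of its twins, including $\nu$.
Finding $\V$ is the strong Stieltjes moment problem \cite{JTW} for the variable $e^u$. The problem is
called determinate if $\V=\{\nu\}$.

For any integer $k\ge\lambda\ge0$ and $\mu\in\V$,
\begin{equation}
\int e^{\lambda|u|}d\mu\le m_k+m_{-k}. \label{equi}
\end{equation}
It follows that the convex set $\V$ is compact in the weak topology. Also,
$\mu\mapsto\int g\,d\mu$ is continuous on $\V$ for each continuous $g$ of at most exponential growth.

\subsection{Changing One Coupling}
We compare laws by replacing the couplings one at a time, as in Lindeberg's method. Let $Z_b$ be the
partition function with $u_b$ set to zero, and let $\tanh a_b$ be the Gibbs average of $S_b$ in that
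system. Both are independent of $u_b$, and
\begin{equation}
Z=Z_b\,r(u_b,a_b),\qquad r(u,a)=\frac{\cosh(u+a)}{\cosh a}. \label{eqcav}
\end{equation}
Fix a site $i\in b$, and let $U_b$ be the sum of $|u_{b'}|$ over the other sets $b'$ containing $i$.
This sum has a bounded number of terms. Reversing $S_i$ is a bijection between $\{S_b=1\}$ and
$\{S_b=-1\}$, so
\begin{equation}
|a_b|\le c_0+U_b, \label{eqa}
\end{equation}
where $c_0$ depends only on $\beta{\cal H}_0$.

\begin{lemma}\label{lem1}
Suppose that the laws $\mu_j$ converge weakly to $\mu$, and that
$\limsup_j\int e^{\lambda|u|}d\mu_j<\infty$ for every $\lambda$. Then
$\phi_n(\mu_j)\to\phi_n(\mu)$ for every real $n$.
\end{lemma}
\pf The functions $u\mapsto\log r(u,a)$ are 1-Lipschitz and vanish at $u=0$. Hence
$\int r^nd\mu_j\to\int r^nd\mu$ uniformly in $a$, and likewise for $\log r$. Moreover
$\int r^nd\mu\ge\int e^{-|n||u|}d\mu>0$. By \sref{eqcav}, replacing $\mu$ by $\mu_j$ on one coupling
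changes $\log E[Z^n]$, or $E[\log Z]$, by $o(1)$. This holds uniformly in $\Lambda$ and in the laws of
the other couplings. Summing over the $O(|\Lambda|)$ couplings proves the claim.\epf

Thus $\phi_n$ is continuous on $\V$, and $\phi_n(\V)$ is a compact interval. It consists of the values
compatible with the replica theory.

\subsection{Formulation of the Criterion}
Any procedure of replica continuation, however it is designed, takes the replica theory as its input.
It therefore returns the same answer for all twins. The following theorem decides when such an answer
can be right.

\begin{theorem}\label{thm1}
Fix any of the above models, $\beta>0$ and a law $\nu$.

(i) Suppose that $\V=\{\nu\}$. For each $K$, let $\mu_K$ be any law with $m_k(\mu_K)=m_k(\nu)$ for
$|k|\le K$. As $K\to\infty$, the function $F(n)$ of $\mu_K$ converges to that of $\nu$ for every complex
$n$ and every $\Lambda$. Also, $\phi_n(\mu_K)\to\phi_n(\nu)$ for every real $n$.

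(ii) Suppose that $\V\neq\{\nu\}$. Then, for every real $n\notin\{1,2,\dots\}$, the interval
$\phi_n(\V)$ has positive length, and each level set of $\phi_n$ is closed and nowhere dense in $\V$.
If $\nu$ is symmetric, the same is true within the set of symmetric twins.
\end{theorem}

Taking $n=0$, the replica theory determines the quenched free energy per site if and only if the moment
problem is determinate. In case (i), the theories with at most $K$ replicas give approximations that
converge to it. In case (ii), any proposed value is wrong on a dense open subset of $\V$. We prove the
theorem in Section~\ref{sec4}, after examining the most common example.

\section{Gaussian Examples\label{sec3}}
In this section $J_b$ is standard Gaussian. Thus $\nu$ is Gaussian with mean $0$ and variance
$\beta^2$, and $m_k=e^{\beta^2k^2/2}$. For $\theta\in\R$, let $\nu_\theta$ give the point
$u=\beta^2(j+\theta)$, $j\in\Z$, the probability
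\begin{equation}
\frac{e^{-\beta^2(j+\theta)^2/2}}{\Theta(\theta)},\qquad
\Theta(\theta)=\sum_{j\in\Z}e^{-\beta^2(j+\theta)^2/2}.
\end{equation}
Completing the square, we find
\begin{equation}
\int e^{su}d\nu_\theta=e^{\beta^2s^2/2}\,\frac{\Theta(\theta-s)}{\Theta(\theta)},\qquad s\in\R.
\label{eqtheta}
\end{equation}
Since $\Theta$ has period $1$, every $\nu_\theta$ is a twin of $\nu$ \cite{Chihara,Leipnik}.

\subsection{Random Field Ising Model}
The single spin $Z=2\cosh u$ with law $\nu$ is one of the positive examples of Ref.~\cite{Shinzato}.
Let us give it the law $\nu_0$ instead. Averaging over the disorder first yields, without
approximation,
\begin{eqnarray}
G(n)&=&\sum_{j=0}^n\binom nj e^{\beta^2(2j-n)^2/2}\nonumber\\
&=&\int\frac{dx}{\sqrt{2\pi}}\,e^{-x^2/2}(2\cosh\beta x)^n .
\end{eqnarray}
This is the same calculation, and the same entire function of $n$, as in the Gaussian case. Its
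derivative at $n=0$ is at least $\beta\sqrt{2/\pi}$. The true value, however, satisfies
\begin{equation}
F'(0)\le\log2+\int|u|\,d\nu_0=\log2+O(\beta^2e^{-\beta^2/2})
\end{equation}
as $\beta\to\infty$. Hence an exact closed form for $G(n)$ need not continue to $F(n)$. This is a
solvable counterexample of the kind asked for in Ref.~\cite{Shinzato}.

\subsection{Edwards--Anderson Model at Low Temperature}
For the Gaussian EA model, let $W(\beta)$ be the length of $\phi_0(\V)$. We write
$\langle\cdot\rangle^\tau$ for the Gibbs average when the spins outside $\Lambda$ are fixed to $\tau$
and the bonds leaving $\Lambda$ are included. The origin lies in $\Lambda$, at lattice distance $R$ from
its complement.

\begin{theorem}\label{thm2}
The following hold for sufficiently large $\beta$, depending only on $d$.

(i) $\phi_0(\V)\subset[\log2,\ \log2+d\beta^2/2]$, and
\begin{equation}
W(\beta)=\frac{d\beta^2}2-O(\log\beta).
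\end{equation}

(ii) The twin $\nu_0$ is paramagnetic:
$E[\sup_\tau|\langle S_0\rangle^\tau|]\le e^{-R}$.

(iii) If $d\ge2$, the twin $\nu_{1/4}$ is ferromagnetic:
$E[\langle S_0\rangle^+]\ge1-O(e^{-\beta^2/16})$, uniformly in $\Lambda$.
\end{theorem}
For comparison, the Gaussian law itself has $\phi_0\le\log2+d\beta$, and
$E[\langle S_0\rangle^+]=0$ by gauge symmetry. Part (i) says that, to leading order, all the replicas
together locate $\phi_0$ no better than the annealed bound does.

\medskip
\pf (i) Jensen's inequality over the spins gives $Z\ge2^{|\Lambda|}$. Jensen's inequality over the
disorder gives $E[\log Z]\le\log G(1)=|\Lambda|\log2+|B_\Lambda|\beta^2/2$. This proves the inclusion.
Next,
\[
\phi_0(\nu_0)\le\log2+d\int|u|\,d\nu_0=\log2+o(1).
\]
Now take $\theta=\frac12-2\beta^{-2}\log\beta$. Relative to $j=0$, the point $j=-1$ has weight
$\beta^{-2}$, and each $j\le-2$ has weight at most $e^{-\beta^2|j|(|j|-1)/2}$. Keeping only the all-plus
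configuration in $Z$, we obtain
\[
\phi_0(\nu_\theta)\ge d\int u\,d\nu_\theta\ge d\Big(\frac{\beta^2}2-2\log\beta-O(1)\Big).
\]

(ii) Under $\nu_0$, a coupling is nonzero with probability $p=O(e^{-\beta^2/2})$. If no path of nonzero
couplings joins the origin to the complement of $\Lambda$, then $\langle S_0\rangle^\tau=0$ for every
$\tau$. Such a path exists with probability at most $(2dp)^R\le e^{-R}$.

(iii) We use a Peierls argument for random bonds, in the spirit of Ref.~\cite{HM}. If $S_0=-1$ under the
plus boundary condition, a contour $\Gamma$ surrounds the origin with $S_b=-1$ for all $b\in\Gamma$.
Reversing the spins inside a given $\Gamma$ shows that this event has Gibbs probability at most
\[
\min\{1,e^{-2\sum_{b\in\Gamma}u_b}\}\le e^{-\frac14\sum_{b\in\Gamma}u_b}.
\]
The expectation of the right hand side is $q^{|\Gamma|}$, where \sref{eqtheta} gives
\[
q=e^{\beta^2/32}\,\frac{\Theta(1/2)}{\Theta(1/4)}\le3e^{-\beta^2/16}.
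\]
Here we used $\Theta(1/2)\le3e^{-\beta^2/8}$ and $\Theta(1/4)\ge e^{-\beta^2/32}$. For $d\ge2$, at most
$C_d^\ell$ contours of $\ell$ bonds surround the origin \cite{LM}. Hence
$E[\langle S_0\rangle^+]\ge1-2\sum_{\ell\ge1}(C_dq)^\ell$.\epf

\subsection{Edwards--Anderson Model at High Temperature}
At high temperature the ambiguity persists, but it is smaller than every power of $\beta$.

\begin{theorem}\label{thm3}
There are constants $c_d,C_d>0$ such that, for sufficiently small $\beta$,
\begin{equation}
c_d\,\beta e^{-3\pi^2/8\beta^2}\le W(\beta)\le C_d\,\beta e^{-3\pi^2/8\beta^2}.
\end{equation}
The lower bound is realized by $\nu$ and a symmetric twin with a smooth density.
\end{theorem}
\pf Let $\beta\le1$ and $\eta=e^{-\pi^2/2\beta^2}$. The letters $c$ and $C$ denote positive absolute
constants. For twins $\mu,\mu'$, put $\delta=\mu-\mu'$ and
\[
M(z)=\int e^{zu}d\delta,\qquad D(a)=\int\log\cosh(u+a)\,d\delta .
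\]
By \sref{eqcav}, replacing $\mu'$ by $\mu$ on the coupling $b$ changes $E[\log Z]$ by $E[D(a_b)]$.

Integrating the standard formula $\tanh v=\int_0^\infty d\omega\,\sin\omega v/\sinh(\pi\omega/2)$ over
$v$ gives
\[
\log\cosh v=\int_0^\infty\frac{1-\cos\omega v}{\omega\sinh(\pi\omega/2)}\,d\omega .
\]
The integrand is nonnegative and $\delta$ has total mass zero, so
\begin{equation}
D(a)=-\int_0^\infty\frac{\Re[e^{i\omega a}M(i\omega)]}{\omega\sinh(\pi\omega/2)}\,d\omega .
\label{eqD}
\end{equation}

{\it Upper bound.} H\"older's inequality between consecutive integers gives
$\int e^{xu}d\mu\le e^{\beta^2/8}e^{\beta^2x^2/2}$ for real $x$. Hence
$|M(x+iy)|\le3e^{\beta^2x^2/2}$. Since $M$ vanishes on $\Z$, the function
\[
N(z)=\frac{M(z)e^{-\beta^2z^2/2}}{\sin\pi z}
\]
is entire, and $|N(x+iy)|\le3e^{\beta^2y^2/2}/|\sin\pi(x+iy)|$.

Put $Y=\pi/\beta^2$. The last bound, together with the maximum principle in small disks around the
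integers, shows that $N$ is bounded in the strip $|y|\le Y$. On the edges of the strip,
$|N|\le9e^{\beta^2Y^2/2-\pi Y}=9\eta$. By the Phragm\'en--Lindel\"of principle the same holds inside, so
\begin{equation}
|M(z)|\le9\eta\,|e^{\beta^2z^2/2}\sin\pi z|,\qquad|\Im z|\le Y. \label{eqM}
\end{equation}
We split \sref{eqD} into three ranges.

For $\omega\le1$, \sref{eqM} on $|z|\le2$ and Cauchy's estimates give
$M(i\omega)=i\omega M'(0)+O(\eta\omega^2)$, where $M'(0)$ is real and $O(\eta)$. The integral
$\int_0^1d\omega\,\sin\omega a/\sinh(\pi\omega/2)$ differs from $\tanh a$ by a bounded amount. So this
range contributes $O(\eta)$, uniformly in $a$.

For $\omega\ge Y$, the trivial bound $|M(i\omega)|\le2$ gives a contribution
$O(e^{-\pi Y/2})=O(\eta)$.

For $1\le\omega\le Y$, put $\omega_*=\pi/2\beta^2$. By \sref{eqM}, the contribution is at most
\[
18\,\eta\,e^{\pi^2/8\beta^2}\int_1^Ye^{-\beta^2(\omega-\omega_*)^2/2}\,\frac{d\omega}\omega .
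\]
The part $\omega\ge\omega_*/2$ of the last integral is $O(1/\beta\omega_*)=O(\beta)$. The rest is at most
$e^{-\pi^2/32\beta^2}\log Y=O(\beta)$. Altogether,
\begin{equation}
\sup_a|D(a)|\le C\beta e^{-3\pi^2/8\beta^2}. \label{eqsup}
\end{equation}
Replacing the couplings one at a time proves the upper bound.

{\it Lower bound.} Let $\lambda_\pm=\pi/\beta^2\pm1$ and
\[
h(u)=\tfrac12\big(e^{-2\pi}\cos\lambda_-u-\cos\lambda_+u\big).
\]
Take $\mu'=\nu$ and $d\mu=(1+h)\,d\nu$, noting that $|h|<1$. Since
$\beta^2(\lambda_+^2-\lambda_-^2)/2=2\pi$, Gaussian integration gives
\[
M(z)=e^{-\beta^2\lambda_+^2/2}\,e^{\beta^2z^2/2}\sin(\pi z)\sin(\beta^2z).
\]
This vanishes on $\Z$, so $\mu$ is a symmetric twin of $\nu$. Equation~(\ref{eqD}) becomes
$D(a)=\int_0^\infty w(\omega)\cos\omega a\,d\omega$, with the positive weight
\[
w(\omega)=2\eta\,e^{-\pi-\beta^2/2}\,e^{-\beta^2\omega^2/2}
\cosh\frac{\pi\omega}2\,\frac{\sinh\beta^2\omega}{\omega}.
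\]
Using $\beta^2\omega\le\sinh\beta^2\omega\le e^{\beta^2\omega}$ and integrating, we find
\[
D(0)\ge c\beta e^{-3\pi^2/8\beta^2},\quad
\int_0^\infty\omega w\,d\omega\le\frac C\beta e^{-3\pi^2/8\beta^2}.
\]
Moreover, $1-\cos\omega a\le(2+\omega)\min\{1,|a|\}\le2(2+\omega)|\tanh a|$. Therefore
\begin{equation}
D(a)\ge D(0)\big(1-C\beta^{-2}|\tanh a|\big). \label{eqDa}
\end{equation}

It remains to show that $a_b$ is small. We use the cluster representation \cite{ES,Newman}, which
follows from
\[
e^{uS_e}=e^{|u|}\big[e^{-2|u|}+(1-e^{-2|u|}){\bf1}\{uS_e>0\}\big].
\]
Call the bond $e$ open when the second term is chosen. Given the spins, the bonds are open
independently, with probabilities at most $2|u_e|$. Given the open bonds, reversing any cluster
preserves the weight. Hence, for $b=\{i,j\}$, $|\tanh a_b|$ is at most the probability that an open path
avoiding $b$ joins $i$ to $j$. Such a path has length at least $3$. Under both $\nu$ and $\mu$ we have
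$E[2|u|]\le4\beta$, so
\[
E[|\tanh a_b|]\le\sum_{\ell\ge3}(8d\beta)^\ell=O(\beta^3).
\]
By \sref{eqDa}, for small $\beta$ each replacement of $\nu$ by $\mu$ raises $E[\log Z]$ by at least
$D(0)/2$. Thus $\phi_0(\mu)-\phi_0(\nu)\ge dD(0)/2$.\epf

\subsection{Sherrington--Kirkpatrick Model}
The derivation of \sref{eqsup} did not use the lattice. In the Sherrington--Kirkpatrick model with $N$
spins, there are fewer than $N^2$ couplings $u_b$, each of variance $\beta^2/N$. We may therefore apply
\sref{eqsup} with $\beta/\sqrt N$ in place of $\beta$. For $N\ge\beta^2$, any two twins $\mu,\mu'$ of this
Gaussian law satisfy
\begin{equation}
\big|E_\mu[\log Z]-E_{\mu'}[\log Z]\big|\le C\beta N^{3/2}e^{-3\pi^2N/8\beta^2}.
\end{equation}
So, among models with independent couplings, the ambiguity is exponentially small in $N$ at every
temperature. It survives the thermodynamic limit on a lattice because there each coupling remains of
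order one.

\section{General Disorder\label{sec4}}

\subsection{The Determinate Case}
We prove Theorem~\ref{thm1}(i). By \sref{equi}, the sequence $\mu_K$ is tight and each of its exponential
moments is eventually bounded. Every weak limit point therefore has the moments $m_k(\nu)$, so it equals
$\nu$. Lemma~\ref{lem1} gives $\phi_n(\mu_K)\to\phi_n(\nu)$. For fixed $\Lambda$ and complex $n$, $Z^n$ is
a continuous function of finitely many couplings with at most exponential growth. Hence its expectation
converges too.\epf

By the Richter--Tchakaloff theorem \cite{Schmudgen}, $\mu_K$ can be chosen with at most $2K+1$ atoms. For
such a law $Z$ is bounded, so its integer moments determine $F(n)$. Part (i) thus reduces every
determinate case to bounded disorder, where the continuation is known to be unique.

\subsection{The Indeterminate Case}
Let ${\cal E}$ be the space of finite sums $\sum_{k\in\Z}c_ke^{ku}$ with real coefficients. Every member
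of ${\cal E}$ has the same integral for all twins. The next lemma, proved in the Appendix, is a converse
for analytic functions.

\begin{lemma}\label{lem2}
Suppose that $\V\neq\{\nu\}$. Let $\Phi$ be holomorphic in $|\Im w|<\pi/2$ and real on $\R$, with
$|\Phi(w)|\le Ce^{C|\Re w|}$ for $|\Im w|\le\pi/3$. If $\int\Phi\,d\mu$ is the same for all $\mu\in\V$,
then $\Phi\in{\cal E}$.
\end{lemma}

We now prove Theorem~\ref{thm1}(ii). The level sets of $\phi_n$ are closed by Lemma~\ref{lem1}. It
therefore suffices to show that, if $\phi_n$ is constant near some $\mu_0\in\V$, then $n$ is a positive
integer.

The natural idea is to apply Lemma~\ref{lem2} to the derivative of $\phi_n$ with respect to the law.
This derivative need not exist in infinite volume. We instead differentiate in finite volume and average
over countably many directions at once.

{\it Step 1: an averaged derivative.} Let $\mu_1,\mu_2,\dots$ be dense in $\V$. Let $t_1,t_2,\dots$ be
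independent, with $t_j$ uniform on $[0,\varepsilon2^{-j}]$, and set
\[
\mu_t=\mu_0+\sum_{j\ge1}t_j(\mu_j-\mu_0)\in\V .
\]
For small $\varepsilon$, the value $\phi_n(\mu_t)$ does not depend on $t$. An overline denotes the
average over $t$, and $E_t$ denotes the expectation with law $\mu_t$.

The average of $\partial\phi_{n,\Lambda}(\mu_t)/\partial t_j$ over $t_j$ is a difference quotient between
the two ends of its range. The functions $\phi_{n,\Lambda}$ are bounded on $\V$, uniformly in $\Lambda$,
and converge to $\phi_n$. By bounded convergence, for every $j$,
\begin{equation}
\lim_{L\to\infty}\overline{\partial\phi_{n,\Lambda}(\mu_t)/\partial t_j}=0. \label{eqzero}
\end{equation}

Put $\psi_n(v)=(\cosh v)^n/n$ for $n\ne0$, and $\psi_0(v)=\log\cosh v$. Define a positive measure
$\rho_\Lambda$ on $\R$ by
\[
\int g\,d\rho_\Lambda=\frac1{|B_\Lambda|}\sum_b
\overline{\left(\frac{E_t[Z_b^n(\cosh a_b)^{-n}g(a_b)]}{E_t[Z^n]}\right)}.
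\]
Differentiating the product measure and using \sref{eqcav}, we obtain
\begin{equation}
\overline{\frac{\partial\phi_{n,\Lambda}}{\partial t_j}}=\frac{|B_\Lambda|}{|\Lambda|}
\iint\psi_n(u+a)\,d(\mu_j-\mu_0)(u)\,d\rho_\Lambda(a). \label{eqder}
\end{equation}
For $n=0$, the term $\log\cosh a_b$ drops out because $\mu_j-\mu_0$ has total mass zero. The measure
$\rho_\Lambda$ does not depend on $j$.

{\it Step 2: the infinite volume limit.} Let $Z'$ be the partition function with $u_b$ and all couplings
in $U_b$ set to zero. It is independent of these couplings. We have $|\log(Z_b/Z')|\le U_b$ and
$|\log(Z/Z')|\le U_b+|u_b|$. Using \sref{eqa} and cancelling $E_t[Z'^n]$, we find for $\lambda\ge0$
\begin{eqnarray*}
\int e^{\lambda|a|}d\rho_\Lambda&\le&\sup_{b,t}
\frac{E_t[e^{(2|n|+\lambda)(c_0+U_b)}]}{E_t[e^{-|n|(U_b+|u_b|)}]},\\
\rho_\Lambda(\R)&\ge&\inf_{b,t}
\frac{E_t[e^{-2|n|(c_0+U_b)}]}{E_t[e^{|n|(U_b+|u_b|)}]}.
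\end{eqnarray*}
By \sref{equi} and $E[e^{-X}]\ge1/E[e^X]$, the first bound is finite and the second is positive,
uniformly in $\Lambda$.

Along a subsequence, $\rho_\Lambda$ therefore converges weakly to a nonzero measure $\rho$ with all
exponential moments finite. Integrals of continuous functions of at most exponential growth converge as
well. Define
\begin{equation}
\Phi(w)=\int\psi_n(w+a)\,d\rho(a).
\end{equation}
Equations~(\ref{eqzero}) and (\ref{eqder}) give $\int\Phi\,d\mu_j=\int\Phi\,d\mu_0$ for all $j$. By
density, $\int\Phi\,d\mu$ is constant on $\V$.

{\it Step 3: the replica number.} For $|y|<\pi/2$ we have
\[
\cosh x\cos y=\Re\cosh(x+iy)\le|\cosh(x+iy)|\le\cosh x .
\]
With principal branches, $\Phi$ thus satisfies the hypotheses of Lemma~\ref{lem2}, and
$\Phi\in{\cal E}$.

If $n=0$, then $\Phi(u)/u\to\rho(\R)>0$ as $u\to\infty$. No member of ${\cal E}$ behaves in this way. If
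$n\ne0$, dominated convergence gives
\[
\lim_{u\to\pm\infty}n\,e^{-n|u|}\Phi(u)=2^{-n}\int e^{\pm na}d\rho(a)>0.
\]
The largest exponent in $\Phi$ is then $n$ and the smallest is $-n$. Hence $n$ is an integer with
$n\ge-n$, that is, a positive integer.

Finally, suppose that $\nu$ is symmetric, and run Steps 1 and 2 within the set of symmetric twins. Since
$\psi_n$ is even, we may replace $\rho$ by its symmetrization. This makes $\Phi$ even without changing its
integral against a symmetric law. The symmetrization of any $\mu\in\V$ is a symmetric twin, so
$\int\Phi\,d\mu$ is again constant on all of $\V$. Step 3 then applies unchanged.\epf

\subsection{Tails of the Disorder}
Classical arguments of Hardy and Stieltjes \cite{Stieltjes,Lin} turn the criterion into a condition on
the tails.

\begin{proposition}
(i) Suppose that, for some $c>0$, one of the two integrals $\int\exp(ce^{\pm u/2})\,d\nu$ is finite. Then
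$\V=\{\nu\}$.

(ii) Suppose that $\nu$ has a density at least $c\exp(-A\cosh\gamma u)$ on $\R$, with $c,A>0$ and
$0<\gamma<1/2$. Then $\V\ne\{\nu\}$.
\end{proposition}
\pf (i) Consider the plus sign; the other case follows by reflection. Multiply $e^{u/2}$ by an independent
uniform sign. The moments of the resulting variable are determined by the $m_k$. Its moment generating
function is finite near zero, so these moments determine its law, and hence $\nu$.

(ii) Let
\[
g(w)=\exp\Big(-\frac{A\cosh\gamma(w-i\pi)}{\cos\gamma\pi}\Big).
\]
For $0\le y\le2\pi$ we have $|g(u+iy)|\le\exp(-A\cosh\gamma u)$. Also, $g(u+2\pi i)$ is the complex
conjugate of $g(u)$ for real $u$. Shifting the contour by $2\pi i$ shows that
$\int e^{ku}\,\Im g(u)\,du=0$ for all $k\in\Z$. Since $\Im g$ is not identically zero on $\R$, the measure
$d\nu+c\,\Im g(u)\,du$ is a twin different from $\nu$.\epf

For example, let $J$ have a density proportional to $\exp(-\cosh\alpha J)$ with $\alpha>0$. In each of our
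models, the replica theory then determines the quenched free energy if and only if $\beta\le2\alpha$.
Couplings bounded on at least one side fall under Theorem~\ref{thm1}(i) at every temperature. Gaussian
couplings, and all laws with heavier tails on both sides in the sense of (ii), fall under
Theorem~\ref{thm1}(ii) at every temperature.

\subsection{Discussion and Open Problems}
The conjecture of Ref.~\cite{Shinzato}, read as the assertion that exact integer replicas fix $F(n)$, holds
for determinate disorder and fails for all other disorder in our class. The failure involves no saddle
point approximation and no ansatz for an order parameter.

Three remarks delimit this conclusion. First, we do not claim that the customary continuation gives a wrong
answer for Gaussian couplings. We claim that it cannot be justified by the integer replicas alone, since the
identical calculation is wrong for most twins. A justification must use further information, such as the
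fact that the disorder is Gaussian.

Second, twins are defined at one temperature. The replica theories on an interval of temperatures determine
the moment generating function of $J$, and hence its law.

Third, Theorem~\ref{thm1}(i) uses the replicated weights in \sref{eqG}, and not only their sums $G(n)$.
Theorem~\ref{thm1}(ii) holds whichever of the two is taken as the input.

We have not identified the twins that attain the endpoints of $\phi_0(\V)$. We also do not know whether
$W(\beta)$ is monotone, or the smallest $\beta$ at which the Gaussian EA model has twins in different phases.

\section{Conclusion and Future Works\label{sec5}}
For finite-range Ising models with independent disorder, we have shown that integer replicas determine the
free energy per site exactly when they determine the law of a single coupling. When they do not, the free
energy is ambiguous at every real replica number other than the positive integers. For the Gaussian EA model
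the ambiguity is of order $\beta e^{-3\pi^2/8\beta^2}$ at high temperature. At low temperature it covers
almost the whole range allowed by Jensen's inequality, and it includes the presence or absence of
ferromagnetic order.

The proof uses the fact that $Z$ is a linear combination of $e^{u_b}$ and $e^{-u_b}$ for each coupling.
Quantum spin systems lack this property, and correlated couplings cannot be replaced one at a time. Finding
the corresponding criterion in these two settings is a natural next step.

\appendix
\section{Proof of Lemma \ref{lem2}}
For $P\in{\cal E}$, let $I(P)$ be the common value of $\int P\,d\mu$ for $\mu\in\V$. Members of ${\cal E}$
extend to entire functions of period $2\pi i$.

\subsection{One-Sided Approximation}
On the space of continuous real functions of at most exponential growth, define
\[
p(g)=\inf\{I(P):P\in{\cal E},\ P\ge g\text{ on }\R\}.
\]
This functional is finite and sublinear, and it equals $I$ on ${\cal E}$. By the Hahn--Banach theorem, there
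is a linear functional $l\le p$ with $l(\Phi)=p(\Phi)$. It is positive and agrees with $I$ on ${\cal E}$.

On compactly supported functions, $l$ is integration against a positive measure $\mu$. Let $\chi_R$ be
continuous cutoffs with compact support, increasing to $1$ and equal to $1$ on $[-R,R]$. For any $g$ in our
space and a large enough integer $k$, we have $|g-\chi_Rg|\le\varepsilon_R\cosh ku$ with
$\varepsilon_R\to0$. Positivity gives $l(\chi_Rg)\to l(g)$. By monotone convergence, $l(g)=\int g\,d\mu$ for
$g\ge0$, and so for all $g$. Hence $\mu\in\V$ and $p(\Phi)=\int\Phi\,d\mu$.

The same argument applies to $-\Phi$. Since $\int\Phi\,d\mu$ is constant on $\V$, there are
$P_j,Q_j\in{\cal E}$ with
\begin{equation}
Q_j\le\Phi\le P_j\ \text{ on }\R,\qquad I(P_j-Q_j)\to0. \label{eqPQ}
\end{equation}

\subsection{Bounds in the Complex Plane}
We use the Poisson--Jensen inequality for a horizontal strip \cite{Koosis}. If $f$ is holomorphic near the
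closed strip and $|f(w)|\le Ce^{C|\Re w|}$ there, then at interior points
\begin{equation}
\log|f(w)|\le\int\log|f|\,d\omega_w , \label{eqPJ}
\end{equation}
where $\omega_w$ is the harmonic measure. Let the strip have width $h$, and let $x$ be the real coordinate on
its edges. The density of $\omega_w$ lies between positive multiples of $e^{-\pi|x|/h}$, locally uniformly in
$w$. Also, $\int|x-\Re w|\,d\omega_w\le h$.

Choose distinct $\mu,\mu'\in\V$. Put $\delta=\mu-\mu'$ and $\|P\|=\int|P|\,d(\mu+\mu')$. In the strip
$0<\Im w<2\pi$, define
\[
X(w)=\int\frac{e^u}{e^u-e^w}\,d\delta(u).
\]
As a function of $e^w$, this is the Cauchy transform of a nonzero finite real measure. It is therefore
holomorphic and not identically zero.

For $P\in{\cal E}$, the function $e^u(P(u)-P(w))/(e^u-e^w)$ is a Laurent polynomial in $e^u$, so $\delta$
annihilates it. Hence
\begin{equation}
P(w)X(w)=\int\frac{e^uP(u)}{e^u-e^w}\,d\delta(u). \label{eqPX}
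\end{equation}
The kernel $e^u/(e^u-e^w)$ is bounded uniformly in $u$, locally in $w$. Its modulus is at most $2$ on the
strip
\[
T=\{\pi/3\le\Im w\le5\pi/3\}.
\]
Thus $X$ is bounded on $T$. Applying \sref{eqPJ} at a point where $X\ne0$ shows that
$g_0=\log^+(2/|X|)$ is integrable against $e^{-3|x|/4}dx$ on both edges of $T$. By \sref{eqPX},
\begin{equation}
\log^+|P|\le g_0+\log^+\|P\|\quad\text{on the edges of }T. \label{eqg0}
\end{equation}

By periodicity, these edges are also those of the strip $|\Im w|\le\pi/3$, whose harmonic measure decays as
$e^{-3|x|/2}$. Equations~(\ref{eqPJ}) and (\ref{eqg0}) show that the functions $P\in{\cal E}$ with
$\|P\|\le1$ are locally uniformly bounded in $|\Im w|<\pi/3$.

They are also locally uniformly bounded in $0<\Im w<2\pi$. This follows from \sref{eqPX} and the maximum
principle on small circles that avoid the zeros of $X$. By periodicity, for each compact set
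$K\subset{\bf C}$,
\begin{equation}
\sup_K|P|\le C_K\|P\|,\qquad P\in{\cal E}. \label{eqbpe}
\end{equation}

\subsection{The Limit Function}
By \sref{eqPQ}, $\|P_j-Q_j\|=2I(P_j-Q_j)\to0$. Equation~(\ref{eqbpe}) then gives $P_j-Q_j\to0$ at every point,
so $P_j\to\Phi$ on $\R$. The norms $\|P_j\|\le\|\Phi\|+\|P_j-Q_j\|$ are bounded. By \sref{eqbpe} and Vitali's
theorem, $P_j$ converges locally uniformly to an entire function $\Psi$ of period $2\pi i$. This function
equals $\Phi$ in $|\Im w|<\pi/2$.

Apply \sref{eqPJ} to $P_j$ in $T$ and let $j\to\infty$. By \sref{eqg0} and dominated convergence,
\[
\log|\Psi(w)|\le\int\log^+|\Psi|\,d\omega_w .
\]
On the edges of $T$, $\Psi$ takes the values $\Phi(x\pm i\pi/3)$, so $\log^+|\Psi|\le C'(1+|x|)$ there. It
follows that $\log|\Psi(w)|\le C''(1+|\Re w|)$ in $T$. The same holds for $|\Im w|\le\pi/3$ by hypothesis, and
hence in the whole plane.

By Cauchy's estimates, the Laurent expansion of $\Psi$ in powers of $e^w$ has only finitely many terms. Its
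coefficients are real because $\Phi$ is real on $\R$. Thus $\Phi\in{\cal E}$.\epf

\end{document}
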